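# A short proof of Sherlock's variance bound for pseudo-marginal Metropolis–Hastings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sherlock (2024) bounded the asymptotic variance of a pseudo-marginal chain by $(2R/\varepsilon-1)\operatorname{Var}_\pi(h)$. Here $\varepsilon$ is the spectral gap of the exact chain, and $R=\mathbb E[WW'(W\vee W')]$ for two independent copies of the noise. We derive this bound, with the same constant, from one application of the Cauchy–Schwarz inequality in the noise variables. The same argument compares the two chains function by function. That comparison needs no spectral gap and allows the noise law to depend on the state.

## 1. Setting and results

Let $K$ be a Markov kernel reversible with respect to a probability measure $\mu$, and let $(X_i)$ be its stationary chain. Its asymptotic variance and Dirichlet form are

$$
\sigma^2(h,K)=\lim_{n\to\infty}\frac1n\operatorname{Var}\sum_{i=1}^n h(X_i),
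\qquad
\mathcal E_K(g)=\tfrac12\,\mathbb E\big[(g(X_1)-g(X_0))^2\big].
$$

Write $L_0^2(\mu)$ for the mean-zero functions in $L^2(\mu)$. For $h\in L_0^2(\mu)$, the classical variational formula [CPS] states that

$$
\sigma^2(h,K)+\|h\|^2=\sup_{g\in L_0^2(\mu)}\big\{4\langle h,g\rangle-2\mathcal E_K(g)\big\}. \tag{1}
$$

Sherlock's proof also starts from (1). The Appendix proves it for completeness.

Let $P$ be the Metropolis–Hastings kernel with target $\pi$, proposal $q(x,dy)$ and acceptance probability $1\wedge r(x,y)$, where $r$ is the Hastings ratio. Its right spectral gap is

$$
\varepsilon=\inf\{\mathcal E_P(f): f\in L_0^2(\pi),\ \|f\|=1\}.
$$

Let $Q_x$ be a probability law on $[0,\infty)$ with mean one, depending measurably on $x$. From $(x,w)$, the pseudo-marginal kernel $\tilde P$ [AR] proposes $y\sim q(x,\cdot)$ and $w'\sim Q_y$. It accepts with probability $1\wedge\{r(x,y)w'/w\}$. It is reversible with respect to

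$$
\tilde\pi(dx,dw)=\pi(dx)\,w\,Q_x(dw).
$$

We regard $L^2(\pi)$ as the subspace of $L^2(\tilde\pi)$ of functions that do not depend on $w$.

For fixed $x,y$, let $W\sim Q_x$ and $W'\sim Q_y$ be independent. From now on, $\mathbb E$ averages over these two variables only. By definition,

$$
\begin{aligned}
\mathcal E_P(f)&=\tfrac12\iint \pi(dx)q(x,dy)\,(1\wedge r)\,\{f(y)-f(x)\}^2,\\
\mathcal E_{\tilde P}(g)&=\tfrac12\iint \pi(dx)q(x,dy)\,
\mathbb E\big[(W\wedge rW')\{g(y,W')-g(x,W)\}^2\big],
\end{aligned}
$$

where $r=r(x,y)$.

The main theorem of [S] is the following.

**Theorem 1 (Sherlock [S, Theorem 1]).** *Suppose that $Q_x$ does not depend on $x$ and that $\varepsilon>0$. Put $R=\mathbb E[WW'(W\vee W')]$. Then, for every $h\in L^2(\pi)$,*

$$
\sigma^2(h,\tilde P)\le\Big(\frac{2R}{\varepsilon}-1\Big)\operatorname{Var}_\pi(h).
$$

Since $R\ge1$ and $\varepsilon\le2$, the bound also holds with $\|h\|^2$ in place of $\operatorname{Var}_\pi(h)$. The statement in [S] omits the square on $\|h\|$ through a misprint; its proof has the square.

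### Previous results

- Andrieu and Vihola [AV, Corollary 11] proved inequality (2) below with constant $\bar w$, when all weights are at most $\bar w$ and $\varepsilon>0$.
- Doucet, Pitt, Deligiannidis and Kohn [DPDK] used jump chains to prove a function-by-function bound for state-independent noise, with a different constant.
- Deligiannidis and Lee [DL] proved that $\sigma^2(h,\tilde P)$ is finite when $\varepsilon>0$ and the weights have uniformly bounded second moments.
- Andrieu, Lee, Power and Wang [ALPW] obtained bounds for bounded $h$ from weak Poincaré inequalities.

The only previous proof of Theorem 1 that I know is the three-stage argument in [S, Section 3.2 and Appendix A].

### What is new

The main contribution is the proof in Section 2. It also gives a stronger theorem.

**Theorem 2.** *Allow $Q_x$ to depend on $x$, and make no assumption on $\varepsilon$. Let $R<\infty$ satisfy $\mathbb E[WW'(W\vee W')]\le R$ for all $x,y$ in a set of full $\pi$-measure. Then, for every $h\in L^2(\pi)$,*

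$$
\sigma^2(h,\tilde P)+\operatorname{Var}_\pi(h)
\le R\,\big\{\sigma^2(h,P)+\operatorname{Var}_\pi(h)\big\}. \tag{2}
$$

*If $\varepsilon>0$, the bound of Theorem 1 holds with this $R$. For every $R\ge1$, there is a noise law for which (2) is an equality for all $P$ and $h$.*

Sherlock suggested, without proof, that his constant might be representative for individual functions [S, Section 3.3]. Inequality (2) shows that it is a valid bound for each of them. He also conjectured that simple bounds of this kind are not obtainable for state-dependent noise [S, Section 6]. For his main bound, Theorem 2 shows that they are.

## 2. Proof of Theorem 1

We may assume that $R<\infty$ and $\pi(h)=0$. For $g\in L_0^2(\tilde\pi)$, let

$$
\bar g(x)=\mathbb E[W g(x,W)].
$$

This is the conditional expectation of $g$ given $x$ under $\tilde\pi$. Hence $\bar g\in L_0^2(\pi)$ and $\langle h,g\rangle=\langle h,\bar g\rangle$. (Set $g(x,\cdot)=0$ on the $\pi$-null set where the expectation does not converge absolutely.)

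Fix $x,y$ and put $\Delta=g(y,W')-g(x,W)$. The weights are independent with mean one, so $\bar g(y)-\bar g(x)=\mathbb E[WW'\Delta]$. Since $(WW')^2=WW'(W\vee W')\cdot(W\wedge W')$, Cauchy–Schwarz gives

$$
\{\bar g(y)-\bar g(x)\}^2\le R\;\mathbb E\big[(W\wedge W')\Delta^2\big]. \tag{3}
$$

Multiply by $1\wedge r$, use $(1\wedge r)(W\wedge W')\le W\wedge rW'$, and integrate against $\frac12\pi(dx)q(x,dy)$. The result is

$$
\mathcal E_P(\bar g)\le R\,\mathcal E_{\tilde P}(g). \tag{4}
$$

Using $\mathcal E_P(\bar g)\ge\varepsilon\|\bar g\|^2$ and completing the square,

$$
4\langle h,g\rangle-2\mathcal E_{\tilde P}(g)
\le 4\langle h,\bar g\rangle-\frac{2\varepsilon}{R}\|\bar g\|^2
\le\frac{2R}{\varepsilon}\|h\|^2 .
$$

Take the supremum over $g$ and apply (1). ∎

## 3. Comparison with the earlier proof, and credit

Sherlock fixes the weights $(w,w')$ and first integrates over the states $(x,y)$. This leaves two different functions, $g(\cdot,w)$ and $g(\cdot,w')$, at the two ends of a move, so the spectral gap cannot be applied directly. His proof therefore needs:

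1. a proposition that these slices belong to $L^2(\pi)$;
2. a symmetrisation lemma that replaces them by $g(\cdot,w)+g(\cdot,w')$;
3. a matching symmetrisation and estimate of $\langle h,g\rangle$;
4. an optimisation for each pair $(w,w')$, followed by integration over the pairs.

It also needs a small repair. The gap is applied to $g(\cdot,w)+g(\cdot,w')$, which need not have mean zero, so this function must first be centred.

Our proof fixes the states and first averages over the weights. The same function $\bar g$ then appears at both ends of the move, and it is already centred. Steps 1–3 disappear, and step 4 becomes a single completion of a square. This order of integration also does not require $\tilde\pi$ to be a product measure, which is why the noise may depend on the state.

Several ingredients are known.

- Formula (1), the inequality between acceptance probabilities, and the identity $ww'=(w\vee w')(w\wedge w')$ all appear in [S].
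- The average $\bar g$ appears in [AV]. The proofs of their Propositions 8 and 10 give (4) with $\bar w$ in place of $R$, by bounding $W\vee W'\le\bar w$ pointwise.
- Weighted Cauchy–Schwarz is the standard tool for comparing chains through flows [DS]. Chen, Vigoda and Yang [CVY] use related "restricted Poincaré inequalities" to bound the variance of empirical averages for finite chains.

The new step is (3). It places $W\vee W'$ in the Cauchy–Schwarz factor that does not contain $g$, where it is averaged and need not be bounded.

## 4. Proof of Theorem 2

The derivation of (3) used only that $W,W'$ are independent, have mean one, and satisfy $\mathbb E[WW'(W\vee W')]\le R$. The exceptional pairs $(x,y)$ have zero mass under $\pi(dx)q(x,dy)(1\wedge r)$, because $P$ preserves $\pi$. So (4) still holds. If $\varepsilon>0$, the rest of Section 2 is also unchanged.

For (2), take $\pi(h)=0$. By (4), and then by (1) for $P$,

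$$
4\langle h,g\rangle-2\mathcal E_{\tilde P}(g)
\le R\big\{4\langle h,\bar g/R\rangle-2\mathcal E_P(\bar g/R)\big\}
\le R\big\{\sigma^2(h,P)+\|h\|^2\big\}.
$$

Taking the supremum over $g$ proves (2).

For the equality case, let the weight be $R$ with probability $1/R$, and $0$ otherwise. Then $\mathbb E[WW'(W\vee W')]=R$. The stationary chain always has $w=R$, and its $x$-coordinate has kernel $R^{-1}P+(1-R^{-1})I$. Its Dirichlet form is therefore $\mathcal E_P/R$, and (1) gives equality in (2). ∎

**Two choices of $R$.** If the weights are at most $\bar w$, we may take $R=\bar w$. This recovers the upper bound of [AV, Corollary 11].

Since $W\vee W'\le W+W'$, we may also take

$$
R=2\operatorname*{ess\,sup}_{x}\int w^2\,Q_x(dw)
$$

whenever this is finite. This gives an explicit form of the finiteness result of [DL] quoted above, and extends it to every $h\in L^2(\pi)$ with $\sigma^2(h,P)<\infty$.

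## 5. The companion lower bound

The lower bound [S, Theorem 2] also follows quickly from (1). This section is independent of the proofs above, and $Q_x$ may depend on $x$.

Let $h\in L_0^2(\tilde\pi)$; the centring is implicit in [S]. Put

$$
\rho(x)=\int q(x,dy)\,r(x,y),
\qquad
J=\int h(x,w)^2\,\frac{w}{\rho(x)}\,d\tilde\pi .
$$

The probability $a(x,w)$ of accepting a proposal from $(x,w)$ is at most $\rho(x)/w$. Detailed balance and $(u-v)^2\le2u^2+2v^2$ give $\mathcal E_{\tilde P}(g)\le2\int ag^2\,d\tilde\pi$.

Adding a constant to $g$ does not change the expression in (1), so we may take $g=h/\{2(a+\delta)\}$ with $\delta>0$. Letting $\delta\downarrow0$ gives

$$
\sigma^2(h,\tilde P)+\|h\|^2\ge\int\frac{h^2}{a}\,d\tilde\pi\ge J. \tag{5}
$$

The first inequality is known from the jump-chain identity of [DPDK, DL].

Now suppose that $\tilde P$ has left spectral gap $\ell\in(0,2)$, so that $\mathcal E_{\tilde P}(h)\le(2-\ell)\|h\|^2$. Taking $g=h/(2-\ell)$ in (1) gives $\sigma^2(h,\tilde P)\ge\ell\|h\|^2/(2-\ell)$. Averaging this with (5),

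$$
\sigma^2(h,\tilde P)\ge\Big(\frac{\ell}{4-2\ell}-\frac12\Big)\|h\|^2+\frac J2 .
$$

This implies Sherlock's bound, which has $-1/\ell$ in place of $-1/2$.

## Appendix. Proof of (1)

The operator $K$ is a self-adjoint contraction on $L_0^2(\mu)$. By the spectral theorem, there is a finite positive measure $m$ on $[-1,1]$ with $\langle h,K^kh\rangle=\int\lambda^k\,m(d\lambda)$. Hence

$$
\frac1n\operatorname{Var}\sum_{i=1}^n h(X_i)+\|h\|^2
=2\int\frac1n\sum_{j=1}^n\sum_{k=0}^{j-1}\lambda^k\;m(d\lambda).
$$

The integrand tends to $1/(1-\lambda)$, monotonically on $[0,1]$ and boundedly on $[-1,0)$. Put $A_\delta=(1+\delta)I-K$. Then

$$
\begin{aligned}
\sigma^2(h,K)+\|h\|^2
&=\int\frac{2\,m(d\lambda)}{1-\lambda}
=\sup_{\delta>0}\,2\langle h,A_\delta^{-1}h\rangle\\
&=\sup_{\delta>0}\ \sup_{g\in L_0^2(\mu)}
\big\{4\langle h,g\rangle-2\langle g,A_\delta g\rangle\big\}.
\end{aligned}
$$

The second equality is monotone convergence, and the third is completion of a square. Since $\langle g,A_\delta g\rangle=\mathcal E_K(g)+\delta\|g\|^2$, exchanging the two suprema gives (1). ∎

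## References

- **[ALPW]** C. Andrieu, A. Lee, S. Power and A. Q. Wang. Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.* 50 (2022). arXiv:2112.05605.
- **[AR]** C. Andrieu and G. O. Roberts. The pseudo-marginal approach for efficient Monte Carlo computations. *Ann. Statist.* 37 (2009), 697–725.
- **[AV]** C. Andrieu and M. Vihola. Convergence properties of pseudo-marginal Markov chain Monte Carlo algorithms. *Ann. Appl. Probab.* 25 (2015), 1030–1077.
- **[CPS]** S. Caracciolo, A. Pelissetto and A. D. Sokal. Nonlocal Monte Carlo algorithm for self-avoiding walks with fixed endpoints. *J. Stat. Phys.* 60 (1990), 1–53.
- **[CVY]** X. Chen, E. Vigoda and X. Yang. Faster FPRAS for the permanent via restricted Poincaré inequalities and coupled flows. arXiv:2608.26599 (2026).
- **[DL]** G. Deligiannidis and A. Lee. Which ergodic averages have finite asymptotic variance? *Ann. Appl. Probab.* 28 (2018), 2309–2334.
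- **[DPDK]** A. Doucet, M. K. Pitt, G. Deligiannidis and R. Kohn. Efficient implementation of Markov chain Monte Carlo when using an unbiased likelihood estimator. *Biometrika* 102 (2015), 295–313.
- **[DS]** P. Diaconis and L. Saloff-Coste. Comparison theorems for reversible Markov chains. *Ann. Appl. Probab.* 3 (1993), 696–730.
- **[S]** C. Sherlock. Variance bounds and robust tuning for pseudo-marginal Metropolis–Hastings algorithms. arXiv:2411.10785 (2024).
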